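# The telescope conjecture can be checked on fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antieau and Stevenson asked whether the telescope conjecture holds for the derived category $D(RC)$ of a small category $C$ over a commutative noetherian ring $R$, provided it holds over every residue field of $R$. We prove that it does. We also prove the converse, and the same equivalence for the telescope conjecture for t-structures. Consequently both conjectures hold for every quiver over every commutative noetherian ring. The main step is a local-to-global principle for arbitrary compactly generated $R$-linear stable $\infty$-categories.

## 1. Introduction

Throughout, $R$ is a commutative noetherian ring and $\kappa(\mathfrak p)$ is its residue field at a prime $\mathfrak p$. For a compactly generated category $\mathcal T$ there are two forms of the telescope conjecture.

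- $(\mathrm{TC}_s)$: every smashing subcategory of $\mathcal T$ is generated by compact objects.
- $(\mathrm{TC}_t)$: every homotopically smashing t-structure on $\mathcal T$ is compactly generated.

The second implies the first. A statement about (TC) is asserted for each of the two forms separately.

Antieau and Stevenson posed the following problem [AS, §6].

> **Question.** Let $C$ be a small category. If $D(\kappa(\mathfrak p)C)$ satisfies $(\mathrm{TC}_s)$ for all $\mathfrak p\in\operatorname{Spec}R$, does $D(RC)$?

### Previous results

For $D(R)$, Neeman [N1] proved $(\mathrm{TC}_s)$ and Hrbek–Nakamura [HN] proved $(\mathrm{TC}_t)$. For hereditary rings, the two forms are due to Krause–Šťovíček [KS] and Angeleri Hügel–Hrbek [AH], respectively. Both fail for general rings, by Keller [K].

For a quiver $Q$, the best results I know are these.

- If $Q$ is Dynkin, then $D(RQ)$ satisfies $(\mathrm{TC}_s)$ by Antieau–Stevenson [AS] and $(\mathrm{TC}_t)$ by Sabatini [Sa].
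- If $Q$ is finite, then the stalk categories of $D(RQ)$ satisfy $(\mathrm{TC}_t)$, by Hrbek–Sabatini [HS]. The stable case at regular primes is in [AS]. Hrbek and Sabatini deduce $(\mathrm{TC}_t)$ for $D(RQ)$ when $R$ is artinian, and also treat commutative perfect rings.

Other locality results concern étale covers [An], localizations of a commutative ring [HHZ], and recollements for smashing *tensor ideals* in rigidly generated tensor categories [Li]. The Question requires gluing along specializations of primes, for subcategories that need not be tensor ideals.

### New results

An *$R$-linear category* means a compactly generated stable $\infty$-category $\mathcal T$ with an action of $D(R)$ that preserves colimits in each variable. Examples are derived categories of $R$-algebras and of small dg categories over $R$. The *stalk* $\mathcal T(\mathfrak p)$ consists of the objects that are $\mathfrak p$-local and $\mathfrak p$-torsion. The *fibre* is $\mathcal T_{\kappa(\mathfrak p)}=D(\kappa(\mathfrak p))\otimes_{D(R)}\mathcal T$.

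**Theorem A.** *Let $\mathcal T$ be an $R$-linear category.*

1. *A homotopically smashing t-structure on $\mathcal T$ is compactly generated if and only if its restriction to every stalk is.*
2. *$\mathcal T$ satisfies (TC) if and only if every stalk does.*

**Theorem B.** *Let $S\to R$ be any homomorphism from a regular noetherian ring, let $\mathcal T_0$ be an $S$-linear category, and put $\mathcal T=D(R)\otimes_{D(S)}\mathcal T_0$. Then $\mathcal T$ satisfies (TC) if and only if $\mathcal T_{\kappa(\mathfrak p)}$ does for every $\mathfrak p\in\operatorname{Spec}R$.*

*In particular, for every small category $C$, the category $D(RC)$ satisfies (TC) if and only if every $D(\kappa(\mathfrak p)C)$ does.*

The last assertion is the case $S=\mathbb Z$, $\mathcal T_0=D(\mathbb ZC)$, and it answers the Question. If $R$ is regular, one can take $S=R$, so the theorem covers all $R$-linear categories. I do not decide whether the fibres suffice for an arbitrary $R$-linear category over a singular ring.

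**Theorem C.** *Let $A$ be a flat $R$-algebra such that every $\kappa(\mathfrak p)\otimes_RA$ is left hereditary. Then the derived category $D(A)$ of left modules satisfies $(\mathrm{TC}_t)$.*

**Corollary D.** *For every commutative noetherian ring $R$, the following categories satisfy $(\mathrm{TC}_t)$, and hence $(\mathrm{TC}_s)$:*

1. *$D(RQ)$ for every quiver $Q$, possibly infinite or with oriented cycles;*
2. *$D_{\mathrm{qc}}(\mathbb P^1_R)$, with no tensor condition on the t-structures;*
3. *$D(RF)$ for a free group $F$, and $D(A)$ for an Azumaya $R$-algebra $A$;*
4. *$D\big(R\langle x,y\rangle/(xy-yx-c)\big)$ for every $c\in R$.*

Item 4 includes the first Weyl algebra over $R$ and the enveloping algebra of the three-dimensional Heisenberg Lie algebra. For Azumaya algebras, $(\mathrm{TC}_s)$ was proved in [An].

### Method

The proof of Theorem A resembles in outline Takahashi's proof that coherent subcategories of $\operatorname{mod}R$ are Serre [T, Theorem 3.1]. Takahashi takes a maximal counterexample and observes that his subcategory is automatically closed under reduction modulo an ideal. He then recovers the missing module as a direct summand of such a reduction.

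We also take a maximal counterexample, use closure of aisles under $X\mapsto X/a$, and recover the missing object as a summand. The new ingredient is Proposition 3.1, which supplies the splitting. It perturbs a map by a multiple of $a$. This leaves the cone unchanged modulo $a$, but makes it split once $a$ is inverted.

## 2. Preliminaries

Subcategories are full and closed under isomorphisms, and tensor products are derived. We write $\operatorname{Hom}$ for morphisms in the homotopy category, $\mathcal T^c$ for the compact objects, and $\mathcal G^\perp=\{Z:\operatorname{Hom}(\mathcal G,Z)=0\}$.

### t-structures

A *t-structure* is a pair $(\mathcal U,\mathcal V)$ with $\operatorname{Hom}(\mathcal U,\mathcal V)=0$, $\Sigma\mathcal U\subseteq\mathcal U$ and $\Sigma^{-1}\mathcal V\subseteq\mathcal V$, such that every $X$ lies in a triangle
$$uX\xrightarrow{\ \varepsilon_X\ }X\xrightarrow{\ \eta_X\ }vX,\qquad uX\in\mathcal U,\quad vX\in\mathcal V .$$
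Then $\mathcal V=\mathcal U^\perp$ and $\mathcal U={}^\perp\mathcal V$. The *aisle* $\mathcal U$ is closed under colimits and extensions, and the *coaisle* $\mathcal V$ under limits and extensions.

For a set $\mathcal G$ of objects, let $\langle\mathcal G\rangle$ be its closure under colimits and extensions. This is an aisle [Lu, Proposition 1.4.4.11], with coaisle $\{\Sigma^nG:G\in\mathcal G,\ n\ge0\}^\perp$. If a functor $F$ preserves colimits, then $F\langle\mathcal G\rangle\subseteq\langle F\mathcal G\rangle$. Hence
$$\langle\mathcal G\rangle=\langle\mathcal G'\rangle\ \Longrightarrow\ \langle F\mathcal G\rangle=\langle F\mathcal G'\rangle.\tag{2.1}$$

Put $\mathcal U^c=\mathcal U\cap\mathcal T^c$. The t-structure is

- *compactly generated* if $\mathcal U=\langle\mathcal U^c\rangle$, or equivalently $\mathcal V=(\mathcal U^c)^\perp$;
- *homotopically smashing* if $\mathcal V$ is closed under filtered colimits;
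- *stable* if $\Sigma\mathcal U=\mathcal U$, or equivalently $\Sigma\mathcal V=\mathcal V$.

Smashing subcategories are exactly the aisles of stable homotopically smashing t-structures. For a homotopically smashing t-structure, a filtered colimit of truncation triangles is a truncation triangle. Thus $\mathcal U=\langle u(\mathcal T^c)\rangle$ is generated by a set.

The following lemma is well known.

**Lemma 2.1.** *If $(\mathcal U,\mathcal V)$ is compactly generated, then every $X\in\mathcal U$ is a filtered colimit of objects of $\mathcal U^c$.*

*Proof.* The category of maps $C\to X$ with $C\in\mathcal U^c$ has finite colimits, so it is filtered. Let $X'\to X$ be its colimit, and let $X''\in\mathcal U$ be the cone.

Fix $C\in\mathcal U^c$. The map $\operatorname{Hom}(C,X')\to\operatorname{Hom}(C,X)$ is surjective by construction. We claim that $\operatorname{Hom}(\Sigma^{-1}C,X')\to\operatorname{Hom}(\Sigma^{-1}C,X)$ is injective. An element of the kernel is represented by a map $f:\Sigma^{-1}C\to C_1$, where $C_1\to X$ is in the diagram and kills $f$. Then $C_1\to X$ extends over $\operatorname{cone}(f)$. This cone is an extension of $C$ by $C_1$, so it lies in $\mathcal U^c$. Hence $f$ vanishes in the colimit.

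It follows that $X''\in(\mathcal U^c)^\perp=\mathcal V$, so $X''=0$. ∎

### Localization and torsion

Let $\mathcal T$ be $R$-linear. For a multiplicative set $W\subseteq R$, the object $X_W=R_W\otimes X$ is a filtered colimit of copies of $X$. We have
$$\operatorname{Hom}(C_W,X_W)=\operatorname{Hom}(C,X_W)=\operatorname{Hom}(C,X)_W\qquad(C\in\mathcal T^c).\tag{2.2}$$
We use the usual notation $X[1/a]$ and $X_{\mathfrak p}$. The $\mathfrak p$-local objects form an $R_{\mathfrak p}$-linear category $\mathcal T_{\mathfrak p}$, compactly generated by the $C_{\mathfrak p}$ with $C\in\mathcal T^c$.

Write $X/a=K(a)\otimes X$ for the cone of $a:X\to X$, where $K(a)$ is the Koszul complex. Multiplication by $a$ is null-homotopic on $K(a)$, so it is zero on $X/a$. Every aisle is closed under $X\mapsto X/a$. The exact sequence
$$\operatorname{Hom}(X/a,Z)\to\operatorname{Hom}(X,Z)\xrightarrow{a}\operatorname{Hom}(X,Z)$$
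gives the implication
$$\operatorname{Hom}(X/a,Z)=0\ \text{ and }\ \operatorname{Hom}(X,Z)[1/a]=0\ \Longrightarrow\ \operatorname{Hom}(X,Z)=0.\tag{2.3}$$

For an ideal $I$, put
$$\Gamma_I\mathcal T=\{X: X[1/a]=0\text{ for all }a\in I\}.$$
Let $K$ be the Koszul complex on a finite generating set of $I$. Iterating (2.3), we obtain for $C\in\mathcal T^c$ and $Z\in\Gamma_I\mathcal T$ that
$$\operatorname{Hom}(K\otimes C,Z)=0\ \Longrightarrow\ \operatorname{Hom}(C,Z)=0.\tag{2.4}$$
So $\Gamma_I\mathcal T$ is an $R$-linear category generated by the objects $K\otimes C$. It is closed under colimits in $\mathcal T$, and its compact objects are $\Gamma_I\mathcal T\cap\mathcal T^c$. The stalk is $\mathcal T(\mathfrak p)=\Gamma_{\mathfrak p}(\mathcal T_{\mathfrak p})$.

**Lemma 2.2.** *A homotopically smashing t-structure on $\mathcal T$ restricts to homotopically smashing t-structures on $\Gamma_I\mathcal T$, $\mathcal T_{\mathfrak p}$ and $\mathcal T(\mathfrak p)$. If it is stable, or compactly generated, then so are the restrictions.*

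*Proof.* Both $\mathcal U$ and $\mathcal V$ are closed under filtered colimits, hence under localization. So $u$ and $v$ commute with localization, and they preserve $\Gamma_I\mathcal T$ and $\mathcal T_{\mathfrak p}$. Stability is clearly inherited.

Suppose $\mathcal V=(\mathcal U^c)^\perp$. By (2.4), the objects $K\otimes C$ with $C\in\mathcal U^c$ generate the restriction to $\Gamma_I\mathcal T$. By (2.2), the objects $C_{\mathfrak p}$ generate the restriction to $\mathcal T_{\mathfrak p}$. The stalk is obtained by combining the two cases. ∎

**Lemma 2.3.** *If $\mathcal T$ satisfies (TC), then so do $\mathcal T_{\mathfrak p}$ and every localizing subcategory $\mathcal L$ generated by compact objects of $\mathcal T$.*

*Proof.* Let $(\mathcal U,\mathcal V)$ be homotopically smashing on $\mathcal T_{\mathfrak p}$. Then $(\{X:X_{\mathfrak p}\in\mathcal U\},\mathcal V)$ is a homotopically smashing t-structure on $\mathcal T$, with truncation map $X\to X_{\mathfrak p}\to v(X_{\mathfrak p})$. It is stable if $(\mathcal U,\mathcal V)$ is. It is therefore compactly generated, and so is its restriction $(\mathcal U,\mathcal V)$, by Lemma 2.2.

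Let $(\mathcal U,\mathcal V)$ be homotopically smashing on $\mathcal L$. The inclusion of $\mathcal L$ preserves compact objects, so its right adjoint $\Gamma$ preserves colimits. Then $(\mathcal U,\Gamma^{-1}\mathcal V)$ is a homotopically smashing t-structure on $\mathcal T$, with truncation map $u\Gamma X\to\Gamma X\to X$. It is stable if $(\mathcal U,\mathcal V)$ is. Hence $\mathcal U$ is generated by compact objects. ∎

## 3. From stalks to the whole category

**Proposition 3.1.** *Let $(\mathcal U,\mathcal V)$ be a homotopically smashing t-structure on an $R$-linear category $\mathcal T$. Let $a\in R$, and suppose that the restriction to $\Gamma_{(a)}\mathcal T$ is compactly generated. Let $M\in\mathcal T^c$ satisfy $a\,\eta_M=0$. Then there is $P\in\mathcal U^c$ with*
$$P[1/a]\cong(M\oplus\Sigma M)[1/a].$$

*Proof.* Since $\eta_M\circ a=0$, there is $g:M\to uM$ with $\varepsilon_M\, g=a\cdot\mathrm{id}_M$. In particular $M[1/a]$ is a retract of $(uM)[1/a]$, so $M[1/a]\in\mathcal U$.

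*Step 1: reduce modulo $a^2$.* Let $\pi:M\to M/a^2$ be the canonical map. By naturality, $a\pi=\pi\,\varepsilon_M\, g$ factors through $(uM)/a^2$. This object lies in $\mathcal U\cap\Gamma_{(a)}\mathcal T$. By Lemma 2.1, applied in $\Gamma_{(a)}\mathcal T$, it is a filtered colimit of objects of $\mathcal U^c\cap\Gamma_{(a)}\mathcal T$. Since $M$ is compact, $a\pi$ factors through a map
$$f:M\to C\qquad\text{with } C\in\mathcal U^c\text{ and } C[1/a]=0.$$
Complete $f$ to a triangle $N\xrightarrow{j}M\xrightarrow{f}C$. Then $N$ is compact and $j[1/a]$ is invertible.

*Step 2: perturb $j$.* We have $\pi\circ(aj)=0$, because $fj=0$. The triangle $M\xrightarrow{a^2}M\xrightarrow{\pi}M/a^2$ therefore gives $b:N\to M$ with $aj=a^2b$. Put
$$h=j-ab:N\to M,\qquad P=\operatorname{cone}(h)\in\mathcal T^c.$$
Since $ah=0$, the map $h[1/a]$ is zero. Thus
$$P[1/a]\cong M[1/a]\oplus\Sigma N[1/a]\cong(M\oplus\Sigma M)[1/a]\in\mathcal U.$$
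Since $a$ acts as zero on $M/a$, the maps $K(a)\otimes h$ and $K(a)\otimes j$ agree in the homotopy category. Their cones are isomorphic, so
$$P/a\cong C/a\in\mathcal U.$$

*Step 3: $P$ lies in $\mathcal U$.* Let $Z\in\mathcal V$. Then $\operatorname{Hom}(P/a,Z)=0$. Also $Z[1/a]\in\mathcal V$, so (2.2) gives
$$\operatorname{Hom}(P,Z)[1/a]=\operatorname{Hom}(P[1/a],Z[1/a])=0.$$
By (2.3), $\operatorname{Hom}(P,Z)=0$. Hence $P\in{}^\perp\mathcal V=\mathcal U$. ∎

**Proof of Theorem A.** (1) Necessity is Lemma 2.2. For sufficiency, suppose that all restrictions to stalks are compactly generated, but the t-structure on $\mathcal T=\Gamma_{(0)}\mathcal T$ is not.

Since $R$ is noetherian, there is an ideal $I$ that is maximal among those for which the restriction to $\Gamma_I\mathcal T$ is not compactly generated. We have $I\ne R$, since $\Gamma_R\mathcal T=0$. Choose a prime $\mathfrak p$ minimal over $I$. Replace $\mathcal T$ by $\Gamma_I\mathcal T$, and let $(\mathcal U,\mathcal V)$ be the restricted t-structure. Then:

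- **(a)** For every $a\notin\mathfrak p$, the restriction to $\Gamma_{(a)}\mathcal T$ is compactly generated. This holds because $I+(a)$ strictly contains $I$.
- **(b)** The restriction to $\mathcal T_{\mathfrak p}$ is compactly generated. Indeed, $IR_{\mathfrak p}$ has radical $\mathfrak pR_{\mathfrak p}$, so $\mathcal T_{\mathfrak p}$ is the stalk at $\mathfrak p$ of the original category.

Let $Z\in(\mathcal U^c)^\perp$. We show that $Z\in\mathcal V$, which contradicts the choice of $I$. Since $\mathcal V$ is closed under extensions, it suffices to show that it contains both $\operatorname{fib}(Z\to Z_{\mathfrak p})$ and $Z_{\mathfrak p}$.

*The fibre of $Z\to Z_{\mathfrak p}$.* The coaisle $(\mathcal U^c)^\perp$ is closed under filtered colimits and fibres. So for $a\notin\mathfrak p$ it contains
$$F_a=\operatorname{fib}(Z\to Z[1/a])\in\Gamma_{(a)}\mathcal T.$$
By (a), $F_a\in\mathcal V$. The ring $R_{\mathfrak p}$ is the filtered colimit of the rings $R[1/a]$, ordered by divisibility of $a$. Hence $\operatorname{fib}(Z\to Z_{\mathfrak p})=\operatorname{colim}F_a$ lies in $\mathcal V$.

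*The object $Z_{\mathfrak p}$.* By (b), it suffices to prove $\operatorname{Hom}(X,Z_{\mathfrak p})=0$ for every $X\in\mathcal U\cap(\mathcal T_{\mathfrak p})^c$.

We first lift $X\oplus\Sigma X$ to a compact object of $\mathcal T$, by the standard device of Thomason and Neeman [N2]. Write $X$ as a filtered colimit of objects of $\mathcal T^c$ and localize. Compactness in $\mathcal T_{\mathfrak p}$ shows that $X$ is a retract of $L_{\mathfrak p}$ for some $L\in\mathcal T^c$. By (2.2), the corresponding idempotent has the form $e=e'/s$, with $e'\in\operatorname{End}(L)$ and $s\notin\mathfrak p$. The compact object $M=\operatorname{cone}(s-e')$ satisfies
$$M_{\mathfrak p}\cong\operatorname{cone}(1-e)\cong X\oplus\Sigma X\in\mathcal U.$$

Thus $(vM)_{\mathfrak p}=0$. By (2.2), $a\,\eta_M=0$ for some $a\notin\mathfrak p$. By (a) and Proposition 3.1, there is $P\in\mathcal U^c$ such that $X$ is a direct summand of $P_{\mathfrak p}$. But
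$$\operatorname{Hom}(P_{\mathfrak p},Z_{\mathfrak p})=\operatorname{Hom}(P,Z)_{\mathfrak p}=0.$$
Hence $\operatorname{Hom}(X,Z_{\mathfrak p})=0$, as required.

(2) If all stalks satisfy (TC), then $\mathcal T$ does, by (1) and Lemma 2.2. The converse follows by applying Lemma 2.3 twice. ∎

## 4. From fibres to stalks

Commutative algebras in this section are $\mathbb E_\infty$-algebras. For a commutative $R$-algebra $B$, let $\mathcal T_B=D(B)\otimes_{D(R)}\mathcal T$, the category of $B$-modules in $\mathcal T$.

A map $\varphi:B\to B'$ gives adjoint functors $\varphi^*\dashv\varphi_*\dashv\varphi^!$. The restriction functor $\varphi_*$ is conservative and preserves colimits. So $\varphi^*$ takes compact generators to compact generators. If $B'$ is perfect over $B$, then $\varphi_*$ also preserves compact objects, because $\varphi_*\varphi^*C=B'\otimes_BC$.

**In this section $(R,\mathfrak m,k)$ is local**, and $i:R\to k$ is the quotient map. The stalk at $\mathfrak m$ is $\Gamma_{\mathfrak m}\mathcal T$, and it contains the image of $i_*$. For $D(RC)$, versions of the next two lemmas appear in [HS] and [Sa].

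**Lemma 4.1.** *Let $(\mathcal U,\mathcal V)$ be homotopically smashing on $\mathcal T$. Then $\mathcal V_k=i_*^{-1}\mathcal V$ is the coaisle of a homotopically smashing t-structure $(\mathcal U_k,\mathcal V_k)$ on $\mathcal T_k$, and $i_*\mathcal U_k\subseteq\mathcal U$. This t-structure is stable if $(\mathcal U,\mathcal V)$ is.*

*Proof.* Write $\mathcal U=\langle\mathcal G\rangle$ for a set $\mathcal G$, and put $\mathcal U_k=\langle i^*\mathcal G\rangle$. By adjunction its coaisle is $i_*^{-1}\mathcal V$. This is closed under filtered colimits, and under $\Sigma$ if $\mathcal V$ is. Since $k\in\langle R\rangle$ in $D(R)$, we have $i_*\mathcal U_k\subseteq\langle k\otimes\mathcal G\rangle\subseteq\mathcal U$. ∎

**Lemma 4.2.** *Let $(\mathcal U,\mathcal V)$ be homotopically smashing on $\mathcal T$. If $Z\in\Gamma_{\mathfrak m}\mathcal T$ and $i_*i^!Z\in\mathcal V$, then $Z\in\mathcal V$.*

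*Proof.* For $E\in D(R)$, let $[E,-]$ be the right adjoint of $E\otimes-$. By hypothesis $[k,Z]=i_*i^!Z$ lies in $\mathcal V$. By induction on length, $[E,Z]\in\mathcal V$ for every module $E$ of finite length.

Let $x_1,\dots,x_r$ generate $\mathfrak m$. Let $K_n$ be the Koszul complex on $x_1^n,\dots,x_r^n$, and put $E_n=R/(x_1^n,\dots,x_r^n)$. Since $R$ is noetherian, the map of towers $(K_n)\to(E_n)$ is an isomorphism of pro-objects in the derived category [St, Tag 0921]. Therefore the map
$$\operatorname{colim}_n[E_n,Z]\longrightarrow\operatorname{colim}_n[K_n,Z]$$
becomes bijective under $\operatorname{Hom}(C,-)$ for every compact $C$, and so is an isomorphism. Its source lies in $\mathcal V$. Its target is
$$\Big(\bigotimes_{l=1}^r\operatorname{fib}(R\to R[1/x_l])\Big)\otimes Z\cong Z.\qquad∎$$

Call a commutative algebra $B$ *small* if it is connective, $\pi_0B=k$, and $\pi_*B$ is finite-dimensional over $k$. Write $\mu:B\to k$ for its truncation map.

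**Lemma 4.3.** *If $B$ is a small $R$-algebra and $W\in\mathcal T_B$, then $\langle W\rangle=\langle\mu_*\mu^*W\rangle$.*

*Proof.* In $D(B)$, the aisle $\langle B\rangle$ consists of the connective modules, so it contains $k$. Conversely, the Postnikov tower writes $B$ as a finite extension of modules $\Sigma^nk$ with $n\ge0$. So $\langle B\rangle=\langle k\rangle$. Apply (2.1) to the functor $-\otimes_BW$. ∎

Say that $\mathcal T$ has the *lifting property* if there is a small algebra $\beta:R\to B$, with $\mu\beta=i$, such that

- $B$ is perfect as an $R$-module, and
- every compact object of $\mathcal T_k$ is isomorphic to $\mu^*W$ for some compact $W\in\mathcal T_B$.

Lifting compact objects with the help of Koszul complexes is also the approach taken for quivers in [AS] and [HS].

**Proposition 4.4.** *Suppose that $\mathcal T$ has the lifting property and that $(\mathcal U,\mathcal V)$ is homotopically smashing on $\mathcal T$. If $(\mathcal U_k,\mathcal V_k)$ is compactly generated, then so is the restriction of $(\mathcal U,\mathcal V)$ to $\Gamma_{\mathfrak m}\mathcal T$.*

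*Proof.* Let $Z\in\Gamma_{\mathfrak m}\mathcal T$ be right orthogonal to $\mathcal U^c\cap\Gamma_{\mathfrak m}\mathcal T$. We must show that $Z\in\mathcal V$.

Let $X\in\mathcal U_k$ be compact, and write $X\cong\mu^*W$ with $W$ compact. Then $Y=\beta_*W$ is compact in $\mathcal T$. Lemma 4.3, (2.1) and Lemma 4.1 give
$$\langle Y\rangle=\langle i_*X\rangle\subseteq\mathcal U\cap\Gamma_{\mathfrak m}\mathcal T.$$
So $\operatorname{Hom}(\Sigma^nY,Z)=0$ for all $n\ge0$. Since $i_*X\in\langle Y\rangle$, we get
$$\operatorname{Hom}(X,i^!Z)=\operatorname{Hom}(i_*X,Z)=0.$$
By compact generation, $i^!Z\in\mathcal V_k$, that is, $i_*i^!Z\in\mathcal V$. Lemma 4.2 finishes the proof. ∎

**Proposition 4.5.** *Let $S\to R$ be a homomorphism from a regular noetherian ring, and let $\mathcal T=(\mathcal T_0)_R$ for an $S$-linear category $\mathcal T_0$.*

1. *$\mathcal T$ has the lifting property.*
2. *If $\Gamma_{\mathfrak m}\mathcal T$ satisfies (TC), then so does $\mathcal T_k$.*

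*Proof.* (1) Let $\mathfrak q\subset S$ be the preimage of $\mathfrak m$, and let $\widehat R$ be the completion of $R$. By [AFH, Theorem 1.1], the local homomorphism $S_{\mathfrak q}\to\widehat R$ has a Cohen factorization
$$S_{\mathfrak q}\to S'\to\widehat R.$$
This means that $S'$ is a complete noetherian local ring, the first map is flat and local with regular closed fibre, and the second map is surjective. Since $S_{\mathfrak q}$ is regular, so is $S'$. Its residue field is $k$.

Put $B=k\otimes_{S'}\widehat R$, with the canonical $S$-algebra maps
$$\alpha:k\to B,\qquad\beta:R\to\widehat R\to B.$$
As an $\widehat R$-module, $B$ is the Koszul complex on the image of a regular system of parameters of $S'$. So $B$ is small, $\mu\alpha=\mathrm{id}_k$ and $\mu\beta=i$. The total homology of $B$ has finite length over $R$, and $k\otimes_RB\cong k\otimes_{\widehat R}B$ is bounded. Hence $B$ is perfect over $R$.

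The map $\alpha$ need not be an $R$-algebra map. However, $\mathcal T_k=(\mathcal T_0)_k$ and $\mathcal T_B=(\mathcal T_0)_B$, so it still defines a functor $\alpha^*:\mathcal T_k\to\mathcal T_B$. This functor preserves compact objects and satisfies $\mu^*\alpha^*\cong\mathrm{id}$. This proves (1).

(2) The functor $\Phi=\beta_*\alpha^*$ preserves colimits and compact objects. It takes values in $\Gamma_{\mathfrak m}\mathcal T$, since $\langle\Phi X\rangle=\langle i_*X\rangle$ by Lemma 4.3. We claim that
$$\langle i^*\Phi X\rangle=\langle X\rangle\qquad\text{for all }X\in\mathcal T_k.\tag{4.1}$$

The algebra $B'=k\otimes_RB$ is small. Let $\gamma:k\to B'$ and $\delta:B\to B'$ be the canonical maps, and let $\mu':B'\to k$ be the truncation. Then $\mu'\gamma=\mathrm{id}_k$ and $\mu'\delta\alpha=\mathrm{id}_k$. Put $W=\delta^*\alpha^*X$, so that $\mu'^*W\cong X$. Base change gives $i^*\Phi X\cong\gamma_*W$. By Lemma 4.3 and (2.1),
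$$\langle\gamma_*W\rangle=\langle\gamma_*\mu'_*X\rangle=\langle X\rangle.$$
This proves (4.1).

Now let $(\mathcal U_0,\mathcal V_0)$ be homotopically smashing on $\mathcal T_k$, and write $\mathcal U_0=\langle\mathcal G\rangle$. Let $\Psi$ be the right adjoint of $\Phi:\mathcal T_k\to\Gamma_{\mathfrak m}\mathcal T$. It preserves colimits, because $\Phi$ preserves compact objects. The aisle $\langle\Phi\mathcal G\rangle$ in $\Gamma_{\mathfrak m}\mathcal T$ has coaisle $\Psi^{-1}\mathcal V_0$. So this t-structure is homotopically smashing, and it is stable if $(\mathcal U_0,\mathcal V_0)$ is.

By (TC), $\langle\Phi\mathcal G\rangle=\langle\mathcal C\rangle$ for a set $\mathcal C$ of compact objects. By (4.1) and (2.1),
$$\mathcal U_0=\langle i^*\Phi\mathcal G\rangle=\langle i^*\mathcal C\rangle,$$
which is compactly generated. ∎

**Proposition 4.6.** *If $A$ is a flat $R$-algebra and $A_k=k\otimes_RA$ is left hereditary, then $\mathcal T=D(A)$ has the lifting property.*

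*Proof.* Let $B$ be the Koszul dg algebra on generators of $\mathfrak m$. It is small and perfect over $R$. Put $A_B=B\otimes_RA$. Then $\mathcal T_B=D(A_B)$ and $\mathcal T_k=D(A_k)$. By flatness, $A_k$ is an ordinary ring, equal to $\pi_0A_B$.

On homotopy categories, $\mu^*$ is therefore fully faithful on finite free modules: on both sides, morphisms are matrices over $A_k$. Idempotents split in $D(A_B)$. Hence finitely generated projective $A_k$-modules lift to compact objects of $D(A_B)$, and all maps between them lift.

Since $A_k$ is left hereditary, every perfect complex over it is a finite direct sum of shifts of cones of such maps. So every perfect complex lifts. ∎

## 5. Proofs of Theorems B and C and Corollary D

The ring $R$ is again any commutative noetherian ring. We use the following result of Angeleri Hügel and Hrbek [AH, Theorem 3.11]:

> **(H)** If $A$ is a left hereditary ring, then $D(A)$ satisfies $(\mathrm{TC}_t)$.

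**Proof of Theorem B.** Suppose that all fibres satisfy (TC). Let $(\mathcal U,\mathcal V)$ be homotopically smashing on $\mathcal T$, and stable in the case of $(\mathrm{TC}_s)$.

Fix $\mathfrak p$, and restrict the t-structure to the $R_{\mathfrak p}$-linear category $\mathcal T_{\mathfrak p}=(\mathcal T_0)_{R_{\mathfrak p}}$. The t-structure induced on $\mathcal T_{\kappa(\mathfrak p)}$ by Lemma 4.1 is compactly generated by hypothesis. By Propositions 4.5(1) and 4.4, so is the restriction to $\mathcal T(\mathfrak p)$. Theorem A(1) now shows that $(\mathcal U,\mathcal V)$ is compactly generated.

Conversely, if $\mathcal T$ satisfies (TC), then every stalk does, by Theorem A(2). So every fibre does, by Proposition 4.5(2). ∎

**Proof of Theorem C.** The fibres satisfy $(\mathrm{TC}_t)$ by (H). Repeat the first part of the preceding proof, using Proposition 4.6 in place of Proposition 4.5(1). ∎

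**Proof of Corollary D.** (1) By Theorem B, applied to the path category of $Q$, we may assume that $R=k$ is a field. If $Q$ has finitely many vertices, then $kQ$ is a hereditary ring and (H) applies.

Otherwise, let $A=k1\oplus kQ$ be the path algebra with a unit adjoined, and let $e_l$ be the vertex idempotents. Then $A$ is the tensor algebra of the arrow bimodule $E$ over $\Lambda=k1\oplus\bigoplus_lke_l$.

The ring $\Lambda$ is von Neumann regular. Each of its ideals is either generated by one idempotent or is a direct sum of some of the $ke_l$. So $\Lambda$ is hereditary, and all $\Lambda$-modules are flat. Every left $A$-module $M$ has the standard resolution
$$0\to A\otimes_\Lambda E\otimes_\Lambda M\to A\otimes_\Lambda M\to M\to0.$$
The left term is a direct sum of projective modules $Ae_l$, and the middle term has projective dimension at most one. So $A$ is left hereditary.

The category $D(kQ)$ is the localizing subcategory of $D(A)$ generated by the compact objects $Ae_l$. Apply (H) and Lemma 2.3.

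(2) Beilinson's tilting bundle $\mathcal O\oplus\mathcal O(1)$ identifies $D_{\mathrm{qc}}(\mathbb P^1_R)$ with $D(RQ)$ for the Kronecker quiver $Q$.

(3) These algebras are flat over $R$. Their fibres are group algebras of free groups over fields, or central simple algebras. Both are hereditary, so Theorem C applies.

(4) The algebra is obtained by base change along $\mathbb Z[z]\to R$, $z\mapsto c$, from
$$\mathbb Z[z]\langle x,y\rangle/(xy-yx-z),$$
which is free as a module over the regular ring $\mathbb Z[z]$. By Theorem B we may assume that $R=k$ is a field.

If $c=0$, the algebra is $k[x,y]$, which is covered by (3) as an Azumaya algebra over itself. If $c\ne0$, it is the first Weyl algebra over $k$. In characteristic zero this ring is hereditary [Ri], so (H) applies. In characteristic $p$ it is Azumaya over $k[x^p,y^p]$ [Re], so (3) applies. ∎
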